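\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\title{Tunneling between radial wells in a strong magnetic field via a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Helffer and A.~Kachmar determined the exponential rate of the eigenvalue splitting for two radial wells in a strong uniform magnetic field. We give a short, self-contained proof of their theorem, under weaker hypotheses. A mean value formula turns the oscillatory hopping integral into the Wronskian of two positive solutions of ordinary differential equations, and each solution is estimated by a direct integration.
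\end{abstract}

\section{Introduction}

\subsection{The Hamiltonian}

We use the same letter for a radial function on $\R^2$ and for its profile on $[0,+\infty)$. The single well is a real radial function $v\in C_c^\infty(\R^2)$ such that, for some $a,\mu>0$,
\begin{equation}\label{eq:v}
\begin{cases}
v(r)=0\quad\text{for } r\geq a\,,\\
v(r)>v(0)=-\mu\quad\text{for } r>0\,,\\
v''(0)>0\,.
\end{cases}
\end{equation}
Given $L>2a$, we set $z=(L/2,0)$ and $v_\pm(x)=v(x\mp z)$. With $D=-i\nabla$ and $\Ab(x)=\frac12(-x_2,x_1)$, the double well Hamiltonian in $L^2(\R^2)$ is
\[
\cL_h=(hD-\Ab)^2+V\,,\qquad V=v_++v_-\,.
\]
Since $h^{-2}\cL_h=(D-h^{-1}\Ab)^2+h^{-2}V$, the limit $h\to0$ describes deep wells in a strong field. Let $e_1(h)\leq e_2(h)\leq\cdots$ be the min-max values of $\cL_h$. The splitting $e_2(h)-e_1(h)$ will be expressed through two Agmon distances, one with the well and one without it:
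\begin{equation}\label{eq:d}
\begin{aligned}
d(r)&=\int_0^r k(\rho)\,d\rho\,,&\qquad k(r)&=\sqrt{\tfrac{r^2}4+v(r)+\mu}\,,\\
\tilde d(r)&=\int_0^r\tilde k(\rho)\,d\rho\,,&\tilde k(r)&=\sqrt{\tfrac{r^2}4+\mu}\,.
\end{aligned}
\end{equation}

\subsection{Radial wells in a strong magnetic field}

Without magnetic field, the rate of tunneling is the Agmon distance between the wells \cite{HeSj1,S2}, and weak fields were treated in \cite{HeSj2}. For $\cL_h$, Fefferman, Shapiro and Weinstein \cite{FSW} obtained exponential upper and lower bounds on the splitting. Helffer and Kachmar \cite[Thm.~1.4]{HK} then proved that
\begin{equation}\label{eq:HK}
\lim_{h\to0}h\ln\big(e_2(h)-e_1(h)\big)=-S(v,L)<0\,,
\end{equation}
where $S(v,L)$ is the constant recalled in \eqref{eq:SHK}, provided that
\begin{equation}\label{eq:assHK}
v<0\ \text{ on }[0,a)\qquad\text{and}\qquad L>4(\sqrt\mu+a)\,.
\end{equation}
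The condition on $L$ was relaxed to $L>4a$ in \cite{HKS}. Radial symmetry cannot simply be dropped, because the splitting may vanish for non-radial wells \cite{FSW2,B}.

The shortest earlier proof of \eqref{eq:HK} known to us is due to Morin \cite{M}, who also finds the amplitude of the splitting when $v\leq0$ and $L>(2+\sqrt3)a$. Like \cite{HK}, he starts from the WKB approximation of the single well ground state and matches it, by Laplace's method, with the integral representation of a Kummer function. He then writes the interaction between the wells as a triple integral, which is evaluated by a complex Gaussian integration and a two-dimensional Laplace approximation. None of these steps is needed to prove the following statement.

\begin{theorem}[Exponential rate of the splitting]\label{thm:main}
Assume \eqref{eq:v} and $L\geq(2+\sqrt2)a$, or more generally $L>2a$ and
\begin{equation}\label{eq:sep}
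2\tilde d(L-a)>\tilde d(L)\,.
\end{equation}
Then $S:=2d(L)-\tilde d(L)$ is positive and, as $h\to0$,
\[
h\ln\big(e_2(h)-e_1(h)\big)=-S+\cO(h|\ln h|)\,.
\]
If $v\leq 0$, then $S$ is the constant $S(v,L)$ of \cite{HK}.
\end{theorem}

This contains \eqref{eq:HK} under \eqref{eq:assHK}, and it allows $v$ to change sign. The expression of $S$ and the condition \eqref{eq:sep} already appear, for $v\leq 0$, in \cite[Sec.~4.2]{M}.

The proof rests on an exact formula. Let $u$ be the positive radial eigenfunction of the single well. Let $\phi$ be the regular radial solution, at the same energy, of the equation \emph{without} the well, with $\phi(0)=1$. Near one well, the state attached to the other well solves the latter equation, so its circular means are proportional to $\phi$. For the hopping coefficient $w$, which measures the interaction, this gives
\begin{equation}\label{eq:exact}
w=2\pi h^2L\,\frac{u(L)}{\|u\|^2}\,\big(u'\phi-u\phi'\big)(L)\,.
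\end{equation}
No oscillation is left. As $u$ decays like $e^{-d/h}$ and $\phi$ grows like $e^{\tilde d/h}$, the value of $S$ can be read off from \eqref{eq:exact}.

\begin{remark}[Origin of the ideas]\label{rem:credit}
Averaging over circles is the mechanism of Newton's shell theorem, and expansions in regular free solutions around non-overlapping radial potentials are classical in multiple scattering theory \cite{KR}. The circular mean that we need was already considered in \cite[Prop.~5.1]{FSW}, where it is written as an integral involving a Bessel function; that integral is the starting point of \cite{HK}. Other exact expressions of $w$, as integrals of the Landau resolvent kernel, are used in \cite{FSW2,B}. To our knowledge, the factorization of the circular mean and the resulting formula \eqref{eq:exact} have not been used for this problem. The localization argument in Section~\ref{sec:harm} is the one of \cite{S1}. In Section~\ref{sec:asy} we use the Temple--Kato argument \cite{K} in each parity sector, a standard device for double wells (see \cite{Ha}).
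\end{remark}

Section~\ref{sec:harm} separates the first two eigenvalues from the rest of the spectrum, and Section~\ref{sec:ode} contains the estimates of $u$ and $\phi$. In Section~\ref{sec:S} we compare $S$ with the constants of \cite{HK}. Formula \eqref{eq:exact} is proved in Section~\ref{sec:hop}, and Theorem~\ref{thm:main} in Section~\ref{sec:asy}. A final complement, not needed for the theorem, recovers the amplitude from \eqref{eq:exact}. We rely only on textbook spectral theory, and use no result from the papers on tunneling cited above. Throughout, $h$ is small enough, and $C$ denotes positive constants depending only on $v$ and $L$.

\section{Magnetic harmonic approximation}\label{sec:harm}

\subsection{The Landau Hamiltonian and the radial state}

In polar coordinates,
\begin{equation}\label{eq:polar}
\cL_h^0:=(hD-\Ab)^2=-h^2\Delta+ih\partial_\theta+\frac{r^2}4\,.
\end{equation}
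This operator commutes with the unitary magnetic translations
\[
(T_yf)(x)=e^{i\Ab(y)\cdot x/h}f(x-y)\qquad(y\in\R^2)\,,
\]
which satisfy $T_y^*=T_{-y}$ and $T_y^2=T_{2y}$.

The non-magnetic operator $-h^2\Delta+\frac{r^2}4+v=-h^2\Delta+k^2-\mu$ has compact resolvent. Its lowest eigenvalue, which we write as
\[
E=-\mu+h\lambda\,,
\]
is simple, with a smooth, positive, and hence radial eigenfunction $u$. We normalize it by $u(0)=1$. By \eqref{eq:polar},
\begin{equation}\label{eq:sw}
(\cL_h^0+v)u=Eu\,.
\end{equation}
We will not need to know that $u$ is the ground state of $\cL_h^0+v$. Put $\omega=\sqrt{1+2v''(0)}>1$. Since $0\leq k^2\leq\frac14\omega^2r^2+Cr^3$, the trial function $e^{-\omega r^2/4h}$ gives
\begin{equation}\label{eq:lambda}
0<\lambda\leq\omega+Ch^{1/2}\,.
\end{equation}

\subsection{A lower bound on the third eigenvalue}

\begin{proposition}\label{prop:gap}
There exists $c>0$ such that $e_3(h)\geq E+ch$ for small $h$.
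\end{proposition}

\begin{proof}
Fix $\nu$ with $\frac{1+\omega}2<\nu<\omega$. The joint eigenfunctions of the harmonic oscillator and of $\partial_\theta$ diagonalize
\[
\cL_h^0+\tfrac14(\nu^2-1)r^2=-h^2\Delta+\tfrac14\nu^2r^2+ih\partial_\theta\,,
\]
with eigenvalues $h\big(\nu(2n+|m|+1)-m\big)$, where $n\geq0$ and $m$ are integers. Hence this operator is at least $h(2\nu-1)$ on the orthogonal complement of $\gamma=e^{-\nu r^2/4h}$.

Choose $\delta\in(0,a)$ such that $v+\mu\geq\frac14(\nu^2-1)r^2$ on $[0,\delta]$. Take smooth real functions, independent of $h$, with $\chi_+^2+\chi_-^2+\chi_0^2=1$, where $\chi_\pm$ is supported in the disc $D(\pm z,\delta)$ and equals $1$ near $\pm z$. On the support of $\chi_0$, the function $V+\mu$ is bounded below by a positive constant. Let $q$ be the quadratic form of $\cL_h+\mu$. If $f$ is in its domain and satisfies the two linear conditions $\chi_\pm f\perp T_{\pm z}\gamma$, the IMS formula yields
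\[
q(f)=\sum_j\Big(q(\chi_jf)-h^2\|f\nabla\chi_j\|^2\Big)\geq\big(h(2\nu-1)-Ch^2\big)\|f\|^2\,.
\]
Since $2\nu-1>\omega$, we conclude by the min-max principle and \eqref{eq:lambda}.
\end{proof}

\section{Decay and growth of the radial solutions}\label{sec:ode}

The radial equations at energy $E$, with and without the well, are
\begin{align}
h^2(ru')'&=r(k^2-h\lambda)u\,,\label{eq:u}\\
h^2(r\phi')'&=r(\tilde k^2-h\lambda)\phi\,.\label{eq:phi}
\end{align}
We let $\phi$ be the entire solution $\sum_{n\geq0}c_nr^{2n}$ of \eqref{eq:phi} defined by $c_{-1}=0$, $c_0=1$ and $4n^2h^2c_n=-Ec_{n-1}+\frac14c_{n-2}$. As $E<0$, these coefficients are positive for $n\geq0$, so $\phi$ is increasing and $\phi\geq1$.

\begin{proposition}\label{prop:ode}
For small $h$, the function $u$ is non-increasing and, for all $r>0$,
\begin{align}
\Big|\frac{u'}u+\frac kh\Big|+\Big|\frac{\phi'}\phi-\frac{\tilde k}h\Big|&\leq\frac Cr\,,\label{eq:logder}\\
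\Big|\ln u+\frac dh\Big|+\Big|\ln\phi-\frac{\tilde d}h\Big|&\leq C\ln\Big(2+\frac rh\Big)\,.\label{eq:log}
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1.} By \eqref{eq:v}, $k^2$ increases strictly from $0$ on some interval $[0,\delta]$, and $k^2\geq\delta^2/4$ beyond it. Thus, for small $h$, the function $k^2-h\lambda$ changes sign exactly once. By \eqref{eq:u}, $ru'$ first decreases from $0$ and then increases. If it became positive, $u$ would increase from there on, contradicting $u\in L^2(\R^2)$. Therefore $ru'$ is non-positive and bounded, and $0<u\leq1$.\medskip

{\bf Step 2.} Equations \eqref{eq:u} and \eqref{eq:phi} can be rewritten as
\begin{align*}
\big(r(hu'+ku)e^{-d/h}\big)'&=\big((rk)'-\lambda r\big)\,u\,e^{-d/h}\,,\\
\big(r(\tilde k\phi-h\phi')e^{\tilde d/h}\big)'&=\big((r\tilde k)'+\lambda r\big)\,\phi\,e^{\tilde d/h}\,.
\end{align*}
Since $k,\tilde k\geq r/2$ and $|v'|\leq Cr$, the derivatives $k'$ and $\tilde k'$ are bounded, so that
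\[
|(rk)'-\lambda r|\leq Ck\,,\qquad0\leq(r\tilde k)'+\lambda r\leq C\tilde k\,.
\]
We integrate the first identity over $(r,+\infty)$ and the second over $(0,r)$. There is no contribution from infinity, by Step~1 and the bound $d\geq r^2/4$. The monotonicity of $u$ and $\phi$ gives, at the point $r$,
\begin{align}
r|hu'+ku|\,e^{-d/h}&\leq Cu\int_r^{+\infty}k\,e^{-d/h}\,d\rho=Ch\,u\,e^{-d/h}\,,\notag\\
0\leq r(\tilde k\phi-h\phi')\,e^{\tilde d/h}&\leq C\phi\int_0^r\tilde k\,e^{\tilde d/h}\,d\rho\leq Ch\,\phi\,e^{\tilde d/h}\,.\label{eq:sign}
\end{align}
This is \eqref{eq:logder}.\medskip

{\bf Step 3.} The first inequality in \eqref{eq:sign} gives $1\leq\phi\leq e^{\tilde d/h}$. By \eqref{eq:u} we have $(ru')'\geq-\lambda r/h$, whence
\begin{equation}\label{eq:near0}
1-\frac{\lambda r^2}{4h}\leq u\leq1\,.
\end{equation}
As $d/h$ and $\tilde d/h$ are bounded on $[0,h]$, this proves \eqref{eq:log} for $r\leq h$. For $r>h$, we integrate \eqref{eq:logder} over $(h,r)$.
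\end{proof}

In particular, $u\geq\frac12$ on $[0,h]$ and $u\leq(2+r/h)^Ce^{-r^2/4h}$ everywhere. Consequently, the norm of $u$ in $L^2(\R^2)$ satisfies
\begin{equation}\label{eq:norm}
\ln\|u\|=\cO(|\ln h|)\,,\qquad\|u\|_{L^2(\{|x|\geq L/2\})}=o(\|u\|)\,.
\end{equation}

\section{About the rate of the tunneling}\label{sec:S}

The constant in \eqref{eq:HK} is defined in \cite[Sec.~6.3]{HK} by
\begin{equation}\label{eq:SHK}
S(v,L)=-F+\inf_{0\leq r\leq a,\ t>0}\Psi(r,t)\,,
\end{equation}
where
\begin{align*}
F&=\frac a4\sqrt{a^2+4\mu}+\frac\mu2\ln\frac{(\sqrt{a^2+4\mu}+a)^2}{4\mu}-d(a)\,,\\
\Psi(r,t)&=d(r)+\frac{r^2+L^2}4(2t+1)+\frac\mu2\ln\Big(1+\frac1t\Big)-Lr\sqrt{t(t+1)}\,.
\end{align*}
The function $\Psi$ plays no part in the asymptotic analysis. We only have to check that the two constants agree.

\begin{proposition}\label{prop:S}
Let $L>2a$.
\begin{enumerate}
\item We have $S>0$, and \eqref{eq:sep} is equivalent to $2d(L-a)>S$.
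\item Condition \eqref{eq:sep} holds if $L\geq(2+\sqrt2)a$.
\item If $v\leq0$, then $S=S(v,L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By integration,
\begin{equation}\label{eq:dtilde}
\tilde d(2\sqrt\mu\sinh\alpha)=\mu(\alpha+\sinh\alpha\cosh\alpha)\,.
\end{equation}
Hence $F=\tilde d(a)-d(a)$, so that $d=\tilde d-F$ on $[a,+\infty)$ and $S=\tilde d(L)-2F$. This gives the equivalence in the first item. Moreover $S>\tilde d(L)-2\tilde d(a)>0$, because $\tilde k$ is increasing.

The function $\tilde d(r)/r^2=\int_0^1\sqrt{s^2/4+\mu/r^2}\,ds$ is strictly decreasing. Thus \eqref{eq:sep} holds as soon as $2(L-a)^2\geq L^2$, which proves the second item.

For the third, put $r=2\sqrt\mu\sinh\alpha$, $L=2\sqrt\mu\sinh\beta$ and $2t+1=\coth s$, with $s>0$. Then $\Psi=d(r)+\mu G(s)$, where
\begin{align*}
G(s)&=s+\sinh\beta\,\frac{\sinh\beta\cosh s-\sinh\alpha}{\sinh s}-\sinh\alpha\,\frac{\sinh\beta-\sinh\alpha\cosh s}{\sinh s}\,,\\
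G'(s)&=\frac{(\cosh s+\sinh\alpha\sinh\beta)^2-\cosh^2\alpha\cosh^2\beta}{\sinh^2s}\,.
\end{align*}
So $G$ is minimal at $s=\beta-\alpha$, where the two fractions in $G$ equal $\cosh\beta$ and $\cosh\alpha$. By \eqref{eq:dtilde},
\[
\inf_{t>0}\Psi(r,t)=d(r)-\tilde d(r)+\tilde d(L)\,.
\]
If $v\leq0$, this is non-increasing in $r$, and its value at $r=a$ is $\tilde d(L)-F$. Hence $S(v,L)=\tilde d(L)-2F=S$.
\end{proof}

\section{The hopping coefficient}\label{sec:hop}

The normalized states attached to the two wells are $u_\pm=T_{\pm z}u/\|u\|$. By \eqref{eq:sw}, they satisfy $(\cL_h^0+v_\pm)u_\pm=Eu_\pm$. As in \cite{FSW}, the hopping coefficient is
\begin{equation}\label{eq:w}
w=\langle v_-u_+,u_-\rangle=\frac1{\|u\|^2}\int_{D(0,a)}v\,u\;T_{2z}u\,dx\,.
\end{equation}

\begin{proposition}[Exact formula for $w$]\label{prop:w}
For every $L>2a$, the identity \eqref{eq:exact} holds. Consequently,
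\begin{equation}\label{eq:w-asy}
w=-4\pi hL\,\tilde k(L)\,\frac{u(L)^2\phi(L)}{\|u\|^2}\,\big(1+\cO(h)\big)
\end{equation}
and $h\ln|w|=-S+\cO(h|\ln h|)$.
\end{proposition}

\begin{proof}
The smooth function $f=T_{2z}u$ satisfies $f(0)=u(L)$. It solves $\cL_h^0f=Ef$ in $D(0,L-a)$, because $v(\cdot-2z)$ vanishes there. When we average this equation over circles, the $\theta$-derivatives in \eqref{eq:polar} disappear. Thus the mean
\[
M(r)=\frac1{2\pi}\int_0^{2\pi}f(r\cos\theta,r\sin\theta)\,d\theta
\]
solves \eqref{eq:phi}. Then $r(M'\phi-M\phi')$ is constant, and it vanishes at $r=0$. Hence $M/\phi$ is constant, that is,
\[
M(r)=u(L)\,\phi(r)\qquad(0\leq r<L-a)\,.
\]
Since $a<L-a$, we can insert this into \eqref{eq:w}:
\[
w=2\pi\,\frac{u(L)}{\|u\|^2}\int_0^a v\,u\,\phi\;r\,dr\,.
\]
By \eqref{eq:u} and \eqref{eq:phi}, $rvu\phi=h^2\big(r(u'\phi-u\phi')\big)'$. Integrating over $(0,L)$, we obtain \eqref{eq:exact}. Now \eqref{eq:logder} at $r=L$ gives \eqref{eq:w-asy}, and the last assertion follows from \eqref{eq:log} and \eqref{eq:norm}.
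\end{proof}

\section{The tunneling asymptotics}\label{sec:asy}

\subsection{Reduction to the hopping coefficient}

We set $\varepsilon=u(L-a)/\|u\|$. By \eqref{eq:log} and \eqref{eq:norm},
\begin{equation}\label{eq:eps}
\lim_{h\to0}h\ln\varepsilon=-d(L-a)<0\,.
\end{equation}

\begin{proposition}\label{prop:red}
For every $L>2a$, we have
\[
e_2(h)-e_1(h)=2|w|\big(1+o(1)\big)+\cO(\varepsilon^2/h)\,.
\]
\end{proposition}

\begin{proof}
The symmetry $(Jf)(x)=f(-x)$ commutes with $\cL_h$ and exchanges $u_+$ and $u_-$. For $\sigma=\pm1$, the function $\psi_\sigma=u_++\sigma u_-$ belongs to $\ker(J-\sigma)$, and
\[
(\cL_h-E)\psi_\sigma=v_-u_++\sigma v_+u_-=(1+\sigma J)(v_-u_+)\,.
\]
As $u$ is non-increasing, $|u_+|\leq\varepsilon$ on the support of $v_-$. Therefore
\begin{equation}\label{eq:qm}
\begin{aligned}
\|(\cL_h-E)\psi_\sigma\|&\leq C\varepsilon\,,\\
\langle(\cL_h-E)\psi_\sigma,\psi_\sigma\rangle&=2\langle v_-u_+,\psi_\sigma\rangle=2\sigma w+\cO(\varepsilon^2)\,.
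\end{aligned}
\end{equation}
Every point is at distance at least $L/2$ from $z$ or from $-z$, so \eqref{eq:norm} gives $\langle u_+,u_-\rangle=o(1)$ and $\|\psi_\sigma\|^2=2+o(1)$.

Let $\Sigma_\sigma$ be the spectrum of $\cL_h$ restricted to $\ker(J-\sigma)$. By \eqref{eq:qm} and \eqref{eq:eps}, it contains a point $E_\sigma$ with $|E_\sigma-E|\leq C\varepsilon<ch$. By Proposition~\ref{prop:gap}, the spectrum of $\cL_h$ below $E+ch$ consists of at most two eigenvalues, counted with multiplicity. So $E_{+1}$ and $E_{-1}$ are $e_1(h)$ and $e_2(h)$, in some order, and $\Sigma_\sigma\subset\{E_\sigma\}\cup[E+ch,+\infty)$. It follows that
\[
0\leq t-E_\sigma\leq\frac2{ch}(t-E)^2\qquad(t\in\Sigma_\sigma)\,.
\]
The spectral theorem then gives $0\leq\langle(\cL_h-E_\sigma)\psi_\sigma,\psi_\sigma\rangle\leq C\varepsilon^2/h$. Comparing with \eqref{eq:qm}, we find
\[
(E_\sigma-E)\|\psi_\sigma\|^2=2\sigma w+\cO(\varepsilon^2/h)\,.
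\]
It remains to divide by $\|\psi_\sigma\|^2$ and to subtract the two relations.
\end{proof}

\subsection{Proof of the main theorem}

By Proposition~\ref{prop:S}, the hypothesis on $L$ ensures that $2d(L-a)>S>0$. Hence $\varepsilon^2/h=o(|w|)$, by \eqref{eq:eps} and Proposition~\ref{prop:w}. Proposition~\ref{prop:red} now gives
\begin{equation}\label{eq:2w}
e_2(h)-e_1(h)\underset{h\to0}{\sim}2|w|\,,
\end{equation}
and we know that $h\ln|w|=-S+\cO(h|\ln h|)$. The equality $S=S(v,L)$ for $v\leq0$ is the third item of Proposition~\ref{prop:S}. Theorem~\ref{thm:main} is proved.\qed

\subsection{A complement on the amplitude}

The formula \eqref{eq:exact} also yields the finer asymptotics of \cite[Thm.~1]{M}. It suffices to repeat the integration of Section~\ref{sec:ode} with more accurate comparison functions, of the classical Liouville--Green and Bessel types \cite{O}. We set
\[
g(r)=\frac{\omega r-(rk)'}{2rk}\,,\qquad a_0(r)=\exp\int_0^rg(\rho)\,d\rho\,,\qquad\beta=\operatorname{arsinh}\frac L{2\sqrt\mu}\,.
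\]
Since $k$ extends to a smooth odd function with $k'(0)=\omega/2$, the function $g$ is smooth and odd. Its explicit form for $r\geq a$ shows that $g$ and $g'$ are bounded.

\begin{proposition}[Amplitude of the splitting]\label{prop:amp}
Under the hypotheses of Theorem~\ref{thm:main},
\[
e_2(h)-e_1(h)\underset{h\to0}{\sim}4\omega\,a_0(L)^2e^{-\omega\beta}\sqrt{\frac{L\tilde k(L)}{2\pi}}\;h^{1/2}e^{-S/h}\,.
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $U=a_0e^{-d/h}$. As $|g|\leq Cr$ and $\Delta a_0/a_0=g'+g/r+g^2$ is bounded, we have, uniformly in $r$,
\[
-U'\geq\frac r{4h}\,U\,,\qquad h^2\Delta U=\big(k^2-h\omega+\cO(h^2)\big)U\,.
\]
Taking the inner product of the last equation with $u>0$ gives $\lambda=\omega+\cO(h)$. Hence $\big(r(u'U-uU')\big)'=\cO(1)\,ruU$. Integrating over $(r,+\infty)$ as before, we get $|(\ln(u/U))'|\leq Ch/r$. By \eqref{eq:near0}, $u/U=1+\cO(h)$ on $[0,h]$, so $|\ln(u/U)|\leq Ch\ln(2+r/h)$ everywhere. Thus
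\[
u(L)\sim a_0(L)e^{-d(L)/h}\,,\qquad\|u\|^2\sim h\int_{\R^2}e^{-\omega|y|^2/2}\,dy=\frac{2\pi h}\omega\,.
\]
For the norm we used $x=\sqrt h\,y$, the bound $U\leq e^{-r^2/8h}$ and dominated convergence.\medskip

{\bf Step 2.} Let $\zeta(r)=\int_0^r(\tilde k^2-h\lambda)^{1/2}d\rho$, $b=\big(\zeta/(r\zeta')\big)^{1/2}$ and $\Phi=b\,I_0(\zeta/h)$. Here $I_0$ is the modified Bessel function. It is increasing on $\R_+$, solves $I_0''+I_0'/s=I_0$ with $I_0(0)=1$, and satisfies $I_0(s)\sim e^s/\sqrt{2\pi s}$ as $s\to+\infty$. The function $b$ is smooth and even, $b(0)=1$, and $b$, $1/b$, $\Delta b$ are bounded on $[0,L]$ uniformly in $h$. Differentiating, we find
\[
h^2\Delta\Phi=\big(\tilde k^2-h\lambda+h^2\Delta b/b\big)\Phi\,,
\]
so $\big(r(\phi'\Phi-\phi\Phi')\big)'=\cO(1)\,r\phi\Phi$ on $[0,L]$. Integrating over $(0,r)$ gives
\[
\big|(\ln(\phi/\Phi))'(r)\big|\leq C\int_0^r\frac{I_0(\zeta(\rho)/h)}{I_0(\zeta(r)/h)}\,d\rho\,.
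\]
The integrand is at most $1$ and tends to $0$ for $\rho<r$. Since $\phi(0)=\Phi(0)$, dominated convergence yields $\phi(L)\sim\Phi(L)$. Finally, $\zeta(L)=\tilde d(L)-h\omega\beta+\cO(h^2)$, whence
\[
\phi(L)\sim\sqrt{\frac h{2\pi L\tilde k(L)}}\;e^{-\omega\beta}\,e^{\tilde d(L)/h}\,.
\]
We conclude by inserting the three equivalents into \eqref{eq:w-asy} and \eqref{eq:2w}.
\end{proof}

\end{document}
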